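\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3.5cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\escpr}[1]{\langle#1\rangle}

\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

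\title[A short proof of the sub-Finsler Bernstein theorem in $\hh^1$]
{A short proof of the Bernstein theorem for $(X,Y)$-Lipschitz surfaces in the
sub-Finsler Heisenberg group $\hh^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of a theorem of Giovannardi and
Ritor\'e: vertical planes are the only complete, oriented and connected
$(X,Y)$-Lipschitz surfaces in $\hh^1$ that are stable for the sub-Finsler area
of a convex body of class $C^2_+$. The first and second variations are read off
from one formula for intrinsic graphs, and the same substitution is made in
both.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

The Bernstein problem for the sub-Riemannian perimeter \cite{CDG,FSS} in the
Heisenberg group $\hh^1$ asks whether a complete stable surface without singular
points has to be a vertical plane. For entire intrinsic graphs the answer is
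affirmative in the $C^2$ class, by Barone Adesi, Serra Cassano and Vittone
\cite{BSV}, in the locally Lipschitz class, by Nicolussi and Serra Cassano
\cite{NS}, and in a Sobolev class, by Nicolussi Golo, Serra Cassano and Vedovato
\cite{NSV}. Complete surfaces were treated in \cite{DGNP,HRR} in the $C^2$ case
and in \cite{GaR} in the $C^1$ case. See also Young \cite{Y} for area-minimizing
ruled graphs, and Giovannardi and Verzellesi \cite{GV} for counterexamples in
$\hh^n$, $n\ge 2$.

If horizontal vectors are measured with the asymmetric norm whose unit ball is a
planar convex body $K$, one obtains a sub-Finsler area $A_K$, see
\cite{PR,FMRS}. For $K$ of class $C^2_+$, Giovannardi and Ritor\'e
\cite[Theorem~6.3]{GR} solved the corresponding Bernstein problem among
$(X,Y)$-Lipschitz surfaces, which are intrinsic graphs of Euclidean Lipschitz
functions only locally. An exposition can be found in \cite{G}.

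The purpose of this paper is to give a simpler proof of their result, stated
below as Theorem~\ref{thm:bernstein}. The argument in \cite{GR} has three main
ingredients. The first consists of variation formulas for general flows,
computed with the pseudo-hermitian connection and by approximation with smooth
surfaces. The second is a Codazzi-like equation along horizontal lines. The
third is a lemma from \cite{BSV} on a one-dimensional weighted inequality. We
need none of the three. Instead, we show that a neighborhood of a whole
horizontal line of the surface is a single intrinsic graph, and we do all the
computations there.

In Section~\ref{sec:prelim} we introduce coordinates $(s,\eps)$ on an intrinsic
graph such that the curves $\eps=\text{constant}$ are horizontal, and we call
$h$ their Jacobian. In Section~\ref{sec:first} we observe that adding
$\lambda v$ to the function defining the graph produces a surface with area
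\begin{equation}
\label{eq:intro}
\tag{*}
\int G\bigg(\beta+\lambda\,\frac{(hv)_s}{h}
+\lambda^2\,\frac{(v^2)_\eps}{h}\bigg)\,h\,ds\,d\eps .
\end{equation}
Here $\beta$ is the slope of the horizontal curves and $G$ is a strictly convex
function determined by $K$. Taking $v=\phi/h$ in the first derivative of
\eqref{eq:intro} we find that, on an area-stationary surface, $\beta=b(\eps)$
and
\[
h=1+a'(\eps)\,s+b'(\eps)\,s^2
\]
for some locally Lipschitz functions $a$ and $b$.

In Section~\ref{sec:strips} we prove that on a complete area-stationary surface
these coordinates extend to all $s\in\rr$ and still describe a locally Lipschitz
intrinsic graph. In particular $h>0$ for all $s$, and so $b'\ge 0$.

In Section~\ref{sec:second} we take the second derivative of \eqref{eq:intro}.
With the same substitution $v=\phi/h$, stability becomes
\[
2\int G''(b)\,b'\,\frac{\phi^2}{h^2}\,ds\,d\eps
\le\int G''(b)\,\frac{\phi_s^2}{h}\,ds\,d\eps .
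\]
Finally, in Section~\ref{sec:bernstein} we let $\phi$ vary slowly in $s$, so
that the right-hand side tends to zero. Hence $b'=0$, then $a'=0$, and the
surface is a vertical plane. Stability may be understood either as the
nonnegativity of the second derivative of the area or, as in \cite{GR}, as the
nonnegativity of an index form. The proof covers both.

Several of our tools are borrowed. The coordinates $(s,\eps)$ are the Lagrangian
coordinates of \cite{BSV,NS}. Theorem~\ref{th:ruled} is known, see \cite{NS} and
\cite[Theorem~3.7]{GR}, and so is the idea of dividing by $h$ in the first
variation, see also \cite{GaR2,NSV}. Cut-off arguments along the horizontal
lines, with test functions built from $h$, were used for $C^2$ surfaces in
\cite{BSV,HRR,R}. The simplification comes from the reduction to one graph in
Proposition~\ref{pr:strip}, and from keeping the square $((hv)_s)^2$ unexpanded
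in the second variation, which leaves only the sign of $b'$ to be discussed.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Heisenberg group}
We follow the conventions of \cite{GR}. Thus $\hh^1$ is $\rr^3$ with the product
$(x,y,t)*(x',y',t')=(x+x',y+y',t+t'+x'y-xy')$, and $g=\escpr{\cdot,\cdot}$ is
the Riemannian metric for which the left-invariant vector fields
\[
X=\ptl_x+y\,\ptl_t,\qquad Y=\ptl_y-x\,\ptl_t,\qquad T=\ptl_t
\]
are orthonormal. Cross products are taken in this frame. Linear combinations of
$X$ and $Y$ are called \emph{horizontal} and are identified with vectors of
$\rr^2$. We write $W_h$ for the horizontal projection of a vector $W$, and we
let $J(X)=Y$, $J(Y)=-X$. A \emph{vertical plane} is an affine plane parallel to
the $t$-axis. A \emph{horizontal line} is an integral curve of a nonzero
left-invariant horizontal field; it is a straight line in the coordinates
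$(x,y,t)$.

From now on points are written in the coordinates $(x,y,\tau)$, where
$\tau=t+xy$. In these coordinates
\begin{equation}
\label{eq:frame}
X=\ptl_x+2y\,\ptl_\tau,\qquad Y=\ptl_y,\qquad T=\ptl_\tau .
\end{equation}

\subsection{Sub-Finsler norms}
Throughout the paper $K\subset\rr^2$ is a convex body with $0\in\intt(K)$ and of
class $C^2_+$, that is, $\ptl K$ is a $C^2$ curve with curvature $\kappa>0$. The
dual norm is the support function $\norm{\xi}_{K,*}=\max_{w\in K}\escpr{\xi,w}$.
Its gradient at $\xi\ne 0$ is the point $\pi_K(\xi)\in\ptl K$ with outer normal
$\xi/|\xi|$. So it is of class $C^2$ away from the origin, and
\begin{equation}
\label{eq:hessian}
\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}\norm{\xi+\lambda e}_{K,*}
=\frac{\escpr{e,J(\xi)}^2}{\kappa(\pi_K(\xi))\,|\xi|^3},
\end{equation}
see \cite[Corollary~1.7.3 and \S~2.5]{Sch}. The \emph{sub-Finsler area} of an
oriented Euclidean Lipschitz surface $S$, with unit normal $N$ and area element
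$dS$ with respect to $g$, is
\[
A_K(S)=\int_S\norm{N_h}_{K,*}\,dS .
\]

By a \emph{rigid motion} we mean a composition of left translations and
rotations about the $t$-axis. Rigid motions preserve $g$, $T$, $J$ and the
families of vertical planes and of horizontal lines. They transform $A_K$ into
the area associated to a rotated copy of $K$, which we again call $K$. So we are
free to apply them in all that follows.

\subsection{Surfaces in $\hh^1$}
The \emph{intrinsic graph} of a function $u$, defined on an open set $D$ of the
$(x,\tau)$-plane, is
\[
\Gr(u)=\{(x,u(x,\tau),\tau):(x,\tau)\in D\}.
\]
The word Lipschitz always refers to the Euclidean distance.

\begin{definition}[\cite{V}]
A set $S\subset\hh^1$ is an \emph{$(X,Y)$-Lipschitz surface} if, in an open
neighborhood of each of its points, it is the zero set of a Lipschitz function
$f$ satisfying either $Xf\ge l$ a.e.\ or $Yf\ge l$ a.e., for some constant
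$l>0$.
\end{definition}

The next fact is contained in \cite[Theorem~3.2]{V} and \cite[Theorem~2.3]{GR}.
We include its proof.

\begin{lemma}
\label{lm:graph}
Let $S$ be an $(X,Y)$-Lipschitz surface and $p\in S$. After a rigid motion
taking $p$ to the origin, an open neighborhood of $p$ in $S$ is the intrinsic
graph of a Lipschitz function.
\end{lemma}

\begin{proof}
We may assume that $p=0$ and that $\ptl_yf=Yf\ge l$ a.e.\ in a box around $0$.
By Fubini's theorem and continuity, $f(x,y',\tau)-f(x,y,\tau)\ge l\,(y'-y)$ in
the box whenever $y<y'$. Hence, for $(x,\tau)$ close to $(0,0)$, the function
$f(x,\cdot,\tau)$ has exactly one zero $u(x,\tau)$ in the box, and
$\Lip(u)\le\Lip(f)/l$.
\end{proof}

Let $u$ be locally Lipschitz on a connected open set $D$. Set
$\Phi(x,\tau)=(x,u(x,\tau),\tau)$ and
\[
\beta=u_x+2uu_\tau .
\]
By \eqref{eq:frame} we have $\Phi_x+2u\,\Phi_\tau=X+\beta Y$ and
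$\Phi_\tau=u_\tau Y+T$ wherever $u$ is differentiable. Taking the cross product
we get
\begin{equation}
\label{eq:normal}
N\,dS=\sigma\,(\beta X-Y+u_\tau T)\,dx\,d\tau,
\end{equation}
where the constant $\sigma=\pm1$ is given by the orientation. Therefore
\begin{equation}
\label{eq:area}
A_K(\Gr(u))=\int_D G(\beta)\,dx\,d\tau,
\qquad G(\beta)=\norm{\sigma\,(\beta,-1)}_{K,*}.
\end{equation}
Let $\nu_h=N_h/|N_h|$. By \eqref{eq:hessian}, $G$ is of class $C^2$ with $G''>0$
on $\rr$, and on the graph
\begin{equation}
\label{eq:G2}
G''(\beta)=\frac{1}{\kappa(\pi_K(\nu_h))\,(1+\beta^2)^{3/2}} .
\end{equation}
Formula \eqref{eq:normal} also gives $|\escpr{N,T}|\le|u_\tau|\,|N_h|$. So, by
Lemma~\ref{lm:graph}, on each compact subset of an $(X,Y)$-Lipschitz surface
there is a constant $C$ such that
\begin{equation}
\label{eq:nonsingular}
|\escpr{N,T}|\le C\,|N_h|\qquad\text{a.e.}
\end{equation}

We say that $S$ is \emph{complete} if it is complete for the length distance
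induced by $g$. We shall only use the following consequence, which also holds
when $S$ is closed in $\hh^1$: if $S$ contains a half-open straight segment
$[p,q)$, then it contains $q$.

\subsection{Characteristic coordinates}

\begin{definition}
Let $u:D\to\rr$ be a locally Lipschitz function such that $\Gr(u)$ is an open
subset of $S$, and let $R=L\times I$ be a product of open intervals containing
$0$. Assume that $\Psi(s,\eps)=(s,P(s,\eps))$ is a locally bi-Lipschitz
homeomorphism of $R$ onto $D$, where $P$ is increasing in $\eps$ and
\begin{equation}
\label{eq:ode}
P_s=2u(s,P),\qquad P(0,\eps)=\eps .
\end{equation}
Then the parameterization $\Ga=\Phi\circ\Psi=(s,\tfrac12P_s,P)$ of $\Gr(u)$ is
called a \emph{characteristic chart} of $S$, and $h=P_\eps$ is called its
\emph{Jacobian}.
\end{definition}

After a rigid motion, every $p\in S$ is the center $\Ga(0,0)$ of a
characteristic chart. Indeed, take $u$ as in Lemma~\ref{lm:graph} and solve
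\eqref{eq:ode} on a small rectangle. By Gronwall's inequality the difference
quotients of $P(s,\cdot)$ lie between $e^{-2\Lip(u)|s|}$ and $e^{2\Lip(u)|s|}$.
As $P_s$ is bounded, $\Psi$ is bi-Lipschitz onto an open set.

In a characteristic chart we identify functions on $R$, on $D$ and on $\Gr(u)$.
The functions $h$ and $1/h$ are positive and belong to
$L^\infty_{\mathrm{loc}}(R)$. Since $\Psi$ and $\Psi^{-1}$ preserve null sets,
the chain rule holds a.e.\ for locally Lipschitz functions, and we have
\begin{equation}
\label{eq:chain}
\ptl_s=\ptl_x+2u\,\ptl_\tau,\qquad \ptl_\eps=h\,\ptl_\tau,\qquad
dx\,d\tau=h\,ds\,d\eps .
\end{equation}
Differentiating $P_s=2u$ in the sense of distributions we obtain
\begin{equation}
\label{eq:hs}
P_{ss}=2\beta,\qquad h_s=2hu_\tau .
\end{equation}
In particular $h_s\in L^\infty_{\mathrm{loc}}(R)$.

\section{The first variation formula}
\label{sec:first}

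From now on $S$ is an oriented $(X,Y)$-Lipschitz surface. We call a vector field
$U$ \emph{admissible} if it is smooth and horizontal, and both $\supp U$ and
$S\cap\supp U$ are compact. If $\{\varphi_\lambda\}_{\lambda\in\rr}$ is its
flow, we set
\[
A_U(\lambda)=A_K\big(\varphi_\lambda(S\cap\supp U)\big).
\]

\begin{definition}
The surface $S$ is \emph{area-stationary} if $A_U'(0)=0$ for every admissible
vector field $U$.
\end{definition}

In \cite{GR} this is required of all compactly supported $C^1$ fields, so the
area-stationary surfaces considered there are included. We begin with two
lemmas, which will serve for both variations.

\begin{lemma}
\label{lm:area}
Consider a characteristic chart of $S$ and let $v\in C_0^\infty(D)$. Then there
is an admissible field $U$ such that, for small $|\lambda|$,
\begin{equation}
\label{eq:main}
A_U(\lambda)=\int_{\supp v}G\bigg(\beta+\lambda\,\frac{(hv)_s}{h}
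+\lambda^2\,\frac{(v^2)_\eps}{h}\bigg)\,h\,ds\,d\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact part of $\Gr(u)$ lying over $\supp v$. Choose an
open set $O\subset\hh^1$ with $O\cap S=\Gr(u)$, and $\chi\in C_0^\infty(O)$
equal to $1$ near $\Sigma$. The field $U=\chi\,v(x,\tau)\,Y$ is admissible and
$S\cap\supp U=\Sigma$. Since $Y=\ptl_y$, for small $|\lambda|$ the set
$\varphi_\lambda(\Sigma)$ is the intrinsic graph of $u+\lambda v$ over
$\supp v$. Now
\[
(u+\lambda v)_x+2(u+\lambda v)(u+\lambda v)_\tau
=\beta+\lambda\,(v_x+2uv_\tau+2u_\tau v)+\lambda^2\,(v^2)_\tau ,
\]
and \eqref{eq:main} follows from \eqref{eq:area}, \eqref{eq:chain} and
\eqref{eq:hs}.
\end{proof}

As $G$ is of class $C^2$ and all the coefficients in \eqref{eq:main} are
bounded, we can differentiate twice under the integral sign.

We denote by $\mathcal{T}$ the space of compactly supported functions $\phi$ on
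$R$ such that $\phi$ and its distributional derivative $\phi_s$ belong to
$L^\infty(R)$. No regularity in $\eps$ is required.

\begin{lemma}
\label{lm:density}
Given $\phi\in\mathcal{T}$, there are functions $v_j$, supported in a fixed
compact set, such that $v_j\to\phi/h$ and $(hv_j)_s\to\phi_s$ in $L^2(R)$. They
can be chosen in $C_0^\infty(R)$, and they can also be chosen in
$C_0^\infty(D)$.
\end{lemma}

\begin{proof}
Since $h$, $1/h$ and $h_s$ are locally bounded, $v=\phi/h$ belongs to
$\mathcal{T}$, and it is enough to obtain $v_j\to v$ and $(v_j)_s\to v_s$ in
$L^2$. Mollifying $v$ in the variables $(s,\eps)$ gives such a sequence in
$C_0^\infty(R)$. Each of its terms is a compactly supported Lipschitz function
on $D$, and so it is the limit in $W^{1,2}(D)$ of its mollifications in the
variables $(x,\tau)$. By \eqref{eq:chain}, a diagonal sequence gives the
approximation in $C_0^\infty(D)$.
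\end{proof}

\begin{theorem}
\label{th:ruled}
Let $S$ be area-stationary. In any characteristic chart there are locally
Lipschitz functions $a,b:I\to\rr$ such that
\begin{equation}
\label{eq:P}
P(s,\eps)=\eps+a(\eps)\,s+b(\eps)\,s^2 .
\end{equation}
Consequently each curve $\Ga(\cdot,\eps)$ is a segment of a horizontal line, and
almost everywhere
\begin{equation}
\label{eq:h}
\beta=b(\eps),\qquad h=1+a'(\eps)\,s+b'(\eps)\,s^2 .
\end{equation}
\end{theorem}

\begin{proof}
Differentiating \eqref{eq:main} we get the first variation formula
\[
0=A_U'(0)=\int_R G'(\beta)\,(hv)_s\,ds\,d\eps,\qquad v\in C_0^\infty(D).
\]
By Lemma~\ref{lm:density}, $\int_R G'(\beta)\,\phi_s\,ds\,d\eps=0$ for all
$\phi\in C_0^\infty(R)$. Hence $G'(\beta)$ agrees a.e.\ with a function of
$\eps$. So does $P_{ss}=2\beta$, because $G'$ is injective. Thus $P(\cdot,\eps)$
is a polynomial of degree at most two for a.e.\ $\eps$ and, by continuity, for
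every $\eps$. Its coefficients are linear combinations of its values at three
fixed points, so they are locally Lipschitz in $\eps$. This proves \eqref{eq:P}
and \eqref{eq:h}. Finally, $\Ga_s=X+b(\eps)Y$ by \eqref{eq:frame}.
\end{proof}

\section{Characteristic strips in complete area-stationary surfaces}
\label{sec:strips}

In this section we show that the horizontal lines through a small piece of a
complete area-stationary surface sweep out an intrinsic graph. The reason is
that \eqref{eq:nonsingular} prevents the Jacobian from vanishing.

\begin{proposition}
\label{pr:strip}
Let $S$ be complete and area-stationary, and let $p\in S$. After a rigid motion,
$p$ is the center of a characteristic chart defined on a strip $\rr\times I$.
\end{proposition}

\begin{proof}
We first check that a horizontal line $\ell$ sharing a nontrivial segment with
$S$ is contained in $S$. Otherwise the component of $\ell\cap S$ containing that
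segment has an endpoint $q$, and $q\in S$ by completeness. After a rigid motion,
take a characteristic chart centered at $q$. Close to $q$ the component lies in
an intrinsic graph $\Gr(u)$. So $\ell$ is not an integral curve of $Y$, and it
can be parameterized by $x$. Being horizontal, the component satisfies
$d\tau/dx=2y=2u(x,\tau)$ near $q$. By uniqueness for \eqref{eq:ode}, it
coincides on one side of $q$ with the curve $\eps=0$ of the chart. By
Theorem~\ref{th:ruled} this curve is a straight segment in $S$ having $q$ as an
interior point, a contradiction.

Now take a characteristic chart $\Ga$ centered at $p$, and replace $I$ by a
relatively compact open subinterval containing $0$. We use \eqref{eq:P} to
extend $P$, and with it $h$, $\Psi$ and $\Ga=(s,\frac12P_s,P)$, to
$\rr\times\bar I$. Then $\Ga$ is locally Lipschitz and, by the previous
paragraph, it takes values in $S$. Almost everywhere we have
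\[
\Ga_s=X+bY,\qquad \Ga_\eps=\tfrac12h_s\,Y+h\,T,\qquad
\Ga_s\times\Ga_\eps=h\,(bX-Y)+\tfrac12h_s\,T .
\]
The last vector is nonzero a.e., since $h(\cdot,\eps)$ is a polynomial with
$h(0,\eps)=1$. By the area formula, the preimage under $\Ga$ of a null subset of
$S$ is then a null set. So, for a.e.\ $(s,\eps)$, the normal $N$ exists at
$\Ga(s,\eps)$ and is parallel to $\Ga_s\times\Ga_\eps$. Given $r>0$, we apply
\eqref{eq:nonsingular} on the compact set $\Ga([-r,r]\times\bar I)$ to get a
constant $C_r$ such that
\[
|h_s|\le C_r\,|h|\qquad\text{a.e.\ in }[-r,r]\times I .
\]
For a.e.\ $\eps$ this holds for all $|s|\le r$, by continuity in $s$. As
$h(0,\eps)=1$, it follows that
\begin{equation}
\label{eq:positive}
h(s,\eps)\ge e^{-rC_r}\qquad\text{for a.e.\ }\eps\in I\text{ and all }|s|\le r .
\end{equation}
Integrating, $P(s,\eps')-P(s,\eps)\ge e^{-rC_r}(\eps'-\eps)$ for $\eps<\eps'$
and $|s|\le r$. Therefore $\Psi$ is a locally bi-Lipschitz homeomorphism of
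$\rr\times I$ onto an open set $D$, and $\Ga$ parameterizes injectively the
intrinsic graph of the locally Lipschitz function $u=\frac12P_s\circ\Psi^{-1}$.
Since $S$ is a topological surface, this graph is open in $S$ by invariance of
domain.
\end{proof}

\section{The second variation formula}
\label{sec:second}

Let $S$ be area-stationary. The unit vector field $Z=-J(\nu_h)$ is tangent to
the horizontal segments given by Theorem~\ref{th:ruled}, and it acts on
functions by differentiation along them. The \emph{index form} of \cite{GR} is
\[
\mathcal{I}(f)=\int_S\big(Z(f)^2+q\,f^2\big)\,
\frac{|N_h|}{\kappa(\pi_K(\nu_h))}\,dS,
\qquad
q=4\,Z\bigg(\frac{\escpr{N,T}}{|N_h|}\bigg)-4\,\frac{\escpr{N,T}^2}{|N_h|^2}.
\]
It is defined for the compactly supported continuous functions $f$ on $S$ such
that $Z(f)$ exists and is continuous. Formula \eqref{eq:q} below shows that $q$
is defined a.e.\ and is locally bounded.

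\begin{theorem}
\label{th:second}
Let $S$ be area-stationary. In a characteristic chart, set
\[
Q(v)=\int_R G''(b)\,\bigg(\frac{((hv)_s)^2}{h}-2b'v^2\bigg)\,ds\,d\eps .
\]
\begin{enumerate}
\item[(i)] If $v\in C_0^\infty(D)$ and $U$ is the field given by
Lemma~\ref{lm:area}, then $A_U''(0)=Q(v)$.
\item[(ii)] If $v\in C_0^\infty(R)$ and $f=v/\sqrt{1+b^2}$, extended by zero to
$S$, then $\mathcal{I}(f)=Q(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Differentiating \eqref{eq:main} twice, with $\beta=b(\eps)$, we get
\[
A_U''(0)=\int_R\bigg(G''(b)\,\frac{((hv)_s)^2}{h}
+2\,G'(b)\,(v^2)_\eps\bigg)\,ds\,d\eps .
\]
The function $G'(b)$ is locally Lipschitz in $\eps$, with derivative
$G''(b)\,b'$. Integrating the last term by parts gives (i).

To prove (ii), let $\rho=\sqrt{1+b^2}$, which is continuous and independent of
$s$. From \eqref{eq:normal}, \eqref{eq:chain} and \eqref{eq:hs} we obtain
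$|N_h|\,dS=\rho h\,ds\,d\eps$ and
\begin{equation}
\label{eq:q}
Z=-\frac{\sigma}{\rho}\,\ptl_s,\qquad
\frac{\escpr{N,T}}{|N_h|}=\frac{\sigma h_s}{2\rho h},\qquad
q=\frac{1}{\rho^2}\bigg(\frac{h_s^2}{h^2}-\frac{2h_{ss}}{h}\bigg).
\end{equation}
In particular $f$ and $Z(f)=-\sigma v_s/\rho^2$ are continuous and, by
\eqref{eq:G2},
\[
\mathcal{I}(f)=\int_R G''(b)\,
\bigg(hv_s^2+\frac{h_s^2}{h}\,v^2-2h_{ss}v^2\bigg)\,ds\,d\eps .
\]
Since $h_{ss}=2b'$, we conclude that
$Q(v)-\mathcal{I}(f)=\int_R G''(b)\,(h_sv^2)_s\,ds\,d\eps=0$.
\end{proof}

\section{The Bernstein problem for $(X,Y)$-Lipschitz surfaces}
\label{sec:bernstein}

\begin{definition}
\label{def:stable}
An area-stationary surface $S$ is \emph{stable} if it satisfies at least one of
the following conditions:
\begin{enumerate}
\item[(i)] $A_U''(0)\ge 0$ for every admissible vector field $U$;
\item[(ii)] $\mathcal{I}(f)\ge 0$ for every $f$ in the domain of the index form.
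\end{enumerate}
\end{definition}

Condition (ii) is the one adopted in \cite[Definition~6.1]{GR}.

\begin{lemma}
\label{lm:stable}
If $S$ is stable then, in any characteristic chart and for any
$\phi\in\mathcal{T}$,
\begin{equation}
\label{eq:stable}
2\int_R G''(b)\,b'\,\frac{\phi^2}{h^2}\,ds\,d\eps
\le\int_R G''(b)\,\frac{\phi_s^2}{h}\,ds\,d\eps .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{th:second}, $Q\ge 0$ on $C_0^\infty(D)$ or on $C_0^\infty(R)$.
As $G''(b)$, $b'$ and $1/h$ are locally bounded, Lemma~\ref{lm:density} gives
$Q(\phi/h)\ge 0$ in either case.
\end{proof}

\begin{theorem}[Bernstein's theorem, {\cite[Theorem~6.3]{GR}}]
\label{thm:bernstein}
Consider the area $A_K$ associated to a convex body $K$ of class $C^2_+$ with
$0\in\intt(K)$. Every complete, oriented, connected and stable $(X,Y)$-Lipschitz
surface $S\subset\hh^1$ is a vertical plane.
\end{theorem}

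\begin{proof}
Given $p\in S$, take the chart on $R=\rr\times I$ provided by
Proposition~\ref{pr:strip}. By \eqref{eq:positive}, for a.e.\ $\eps$ the
polynomial $h=1+a's+b's^2$ is positive on $\rr$. Hence
\[
b'(\eps)\ge 0,\qquad m(\eps):=\min_{s\in\rr}h(s,\eps)\in(0,1].
\]
The function $m$ is measurable, being the infimum of $h(s,\cdot)$ over rational
$s$.

Fix a compact interval $I_0\subset I$ and $\zeta\in C_0^\infty(\rr)$ with
$\zeta=1$ on $[-1,1]$. For $r\ge 1$ the function
\[
\phi(s,\eps)=\mathbf{1}_{I_0}(\eps)\,m(\eps)\,\zeta(s/r)
\]
belongs to $\mathcal{T}$. Since $b'\ge 0$ and $m^2\le h$, inequality
\eqref{eq:stable} yields
\begin{equation}
\label{eq:final}
2\int_{I_0}\int_{-1}^{1}G''(b)\,b'\,\frac{m^2}{h^2}\,ds\,d\eps
\le\frac1r\,\int_{I_0}G''(b)\,d\eps\,\int_\rr\zeta'(s)^2\,ds .
\end{equation}
The integrand on the left is nonnegative and does not depend on $r$. Letting
$r\to\infty$ we get $b'=0$ a.e.\ in $I_0$, and hence a.e.\ in $I$. Then
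$h=1+a's$ is positive on $\rr$, so that $a'=0$ a.e.\ as well. Thus the locally
Lipschitz functions $a$ and $b$ are constant, and the neighborhood $\Ga(R)$ of
$p$ in $S$ is an open subset of the vertical plane $y=a/2+bx$.

As $p$ is arbitrary and $S$ is connected, $S$ is an open subset of a single
vertical plane $\Pi$. By completeness, a straight segment in $\Pi$ starting in
$S$ cannot have a first point outside $S$. Therefore $S=\Pi$.
\end{proof}

\begin{remark}
The entire intrinsic graph of a locally Lipschitz function $u$ is closed,
connected and orientable, and it is $(X,Y)$-Lipschitz because
$Y(y-u(x,\tau))=1$. So Theorem~\ref{thm:bernstein} applies whenever such a graph
is stable.
\end{remark}

\begin{remark}
Under condition (i) of Definition~\ref{def:stable}, the proof only requires $G$
to be of class $C^2$ with $G'$ strictly increasing, for every rotated copy of
$K$. Indeed, \eqref{eq:final} still gives $(G'\circ b)'=G''(b)\,b'=0$ a.e., and
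so $b$ is constant. Hence the theorem also holds when $K$ is the unit ball of
the $\ell^p$ norm with $1<p<2$, which is not of class $C^2_+$.
\end{remark}

\end{document}
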